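\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\CH}{\mathbf{CH}^4}
\newcommand{\RH}{\mathbf{RH}^4}
\newcommand{\forms}{\mathcal{C}}
\newcommand{\framed}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\Ms}{\mathcal{M}_s^{\R}}
\newcommand{\Mo}{\mathcal{M}_0^{\R}}
\newcommand{\PG}{P\Gamma}
\newcommand{\PGR}{P\Gamma^{\R}}
\newcommand{\bs}{\backslash}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A Short Proof of the Hyperbolic Uniformization of Real Cubic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allcock, Carlson and Toledo proved that a nonarithmetic lattice in
$PO(4,1)$ uniformizes the moduli space of stable real cubic surfaces.
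We give a short derivation of this from the uniformization of complex
cubic surfaces. The hyperbolic charts are real balls bent along
complex mirrors. Nonarithmeticity follows from the inner product of
two roots, both found near the four-nodal cubic. No classification of
real structures and no fundamental domain is needed.
\end{abstract}

\maketitle

\section{Results}

In \cite{ACT02}, Allcock, Carlson and Toledo identified the moduli
space of stable complex cubic surfaces with an arithmetic quotient of
complex hyperbolic space $\CH$. They announced a real counterpart in
\cite{ACT03} and proved it in \cite{ACT10}. This note gives a shorter
passage from the complex theorem to the real one.

Let $\forms_0$ be the space of complex cubic forms in four variables
that define smooth surfaces. Let $\forms_s$ be the space of stable
forms, which are those whose surfaces have at worst nodes. Write
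$\forms_0^\R$ and $\forms_s^\R$ for the subsets of real forms, and
$\Mo$ and $\Ms$ for their quotients by $GL(4,\R)$.

\begin{theorem}[Allcock--Carlson--Toledo]\label{main}
For a certain nonarithmetic lattice $\PGR\subset PO(4,1)$ there is a
homeomorphism
\[
  \Ms\cong\PGR\bs\RH .
\]
It restricts to an isomorphism of real analytic orbifolds
\[
  \Mo\cong\PGR\bs(\RH-\Delta),
\]
where $\Delta$ is a $\PGR$-invariant union of two- and
three-dimensional hyperbolic subspaces of $\RH$.
\end{theorem}

This is \cite[Theorem~1.1]{ACT03} and \cite[Theorem~1.2]{ACT10}. (The
announcement says ``manifolds''. Both sides have orbifold points, and
we follow the wording of the full version.)

The original proof classifies the antilinear involutions of an
Eisenstein lattice and runs Vinberg's algorithm on the five resulting
quadratic forms. It then locates the discriminant in the five Coxeter
polyhedra, works out how their faces are glued, and tests the
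generators of the glued group for arithmeticity. De Gaay Fortman
\cite{dGF} extended the gluing to all dimensions and obtained a second
proof. He reduces nonarithmeticity to dimension two by a totally
geodesic immersion. There he classifies the involutions and identifies
the lattice with one computed in \cite{ACT06}.

We use none of these classifications, polyhedra or reductions. In a
single chart, centered at the surface with four real nodes, we show
that $\PGR$ contains the reflections in
\[
  (1,1,1,1,0)\qquad\text{and}\qquad(1,-\sqrt3,0,0,0).
\]
The inner product of these vectors is $-1-\sqrt3$, and this rules out
arithmeticity. The charts themselves are all treated at once. One
observation, Lemma~\ref{compare}, gives both their finite groups and
their compatibility, with no division into cases by the number and
kind of nodes. The longer route does give more than
Theorem~\ref{main}, notably a fundamental domain and its volume, which
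we do not recover.

Several ideas are taken from the earlier proofs. The description of
real moduli by points and involutions is from \cite{ACT03,ACT10}, and
the relation in Lemma~\ref{pairs}(a) is the gluing relation of
\cite{dGF}. The local configuration of rays and planes, and the plan
of proving completeness and then uniformizing, go back to
\cite[\S11]{ACT10}. That gluing incommensurable pieces destroys
arithmeticity is the idea of Gromov and Piatetski-Shapiro \cite{GPS};
see \cite{Mila} for its effect on traces. Deforming the four-nodal
cubic to see several types of real surface at once is Klein's method
\cite{Klein}.

\section{The proof}

We rely on the complex theorem, stated next, and on basic geometric
invariant theory. Three general theorems on orbifolds and arithmetic
groups are stated where they are used. No result of
\cite{ACT03,ACT06,ACT10,dGF} is assumed.

\subsection{The complex theorem}
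Let $\omega=e^{2\pi i/3}$ and $\E=\Z[\omega]$. Let $\Lambda$ be $\E^5$
with the hermitian form
\[
  h(v,w)=-v_0\bar w_0+v_1\bar w_1+\dots+v_4\bar w_4 .
\]
Its projective isometry group $\PG$ acts properly discontinuously on
the space $\CH$ of negative lines in $\C^5$. A \emph{mirror} is a
hyperplane $r^\perp\subset\CH$ with $r\in\Lambda$ and $h(r,r)=1$. Its
\emph{hexflection} is the element of $\PG$ that fixes $r^\perp$ and
multiplies $r$ by $e^{\pi i/3}$. Distinct mirrors $r^\perp$ and
$s^\perp$ that meet are orthogonal, since $h(r,s)\in\E$ and
$|h(r,s)|<1$. Let $\calH$ be the union of the mirrors. For $x\in\CH$,
let $N_x$ be the group generated by the hexflections in the mirrors
through $x$.

For $F\in\forms_0$ let $T_F$ be the threefold $Y^3=F(X_0,\dots,X_3)$,
with its automorphism $\sigma:Y\mapsto\omega Y$. The cup product and
$\sigma$ make $H^3(T_F,\Z)$ a hermitian $\E$-module. A \emph{framing}
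is an isometry $\iota:H^3(T_F,\Z)\to\Lambda$, taken up to units. The
framed forms $(F,\iota)$ make up a Galois covering $\framed_0$ of
$\forms_0$ with group $\PG$. A framing identifies $\C^5$ with an
eigenspace of $\sigma^*$ in $H^3(T_F,\C)$, and the $(2,1)$-part of this
eigenspace is a negative line $g(F,\iota)\in\CH$. Let
$p:\framed_s\to\forms_s$ be the Fox completion of $\framed_0$, that is,
its canonical extension to a branched covering. Put
$G=GL(4,\C)/\langle\omega\rangle$. This group acts properly on
$\forms_s$, so $\Ms$ is locally compact and Hausdorff.

\begin{theorem}[{\cite[\S\S2--3]{ACT02}, especially (2.20) and
(3.9)--(3.17)}]\label{complex}
The space $\framed_s$ is a complex manifold with commuting actions of
$G$ and $\PG$, and $\framed_0$ is dense in it. The map $p$ is
$G$-equivariant and identifies $\forms_s$ with $\PG\bs\framed_s$. The
$\PG$-stabilizer of a point over a form with $k$ nodes is generated by
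$k$ hexflections. The period map extends to a $\PG$-equivariant
holomorphic principal $G$-bundle $g:\framed_s\to\CH$, and
$\framed_0=g^{-1}(\CH-\calH)$.
\end{theorem}

It follows that
\begin{equation}\label{stab}
  \text{the stabilizer in $\PG$ of $f\in\framed_s$ is $N_{g(f)}$.}
\end{equation}
Indeed, a hexflection that fixes $f$ fixes $g(f)$, so the stabilizer
lies in $N_{g(f)}$. It must equal $N_{g(f)}$ if $g(f)$ is on just one
mirror. By continuity each hexflection then fixes every point over its
mirror.

\subsection{Real structures}
Let $\chi_0$ be coordinatewise conjugation on $\Lambda$ and on $\CH$.
An \emph{anti-involution} is an element $\chi$ of order two in the coset
$\PG\chi_0$. It is induced by an antilinear isometry of $\Lambda$ whose
square is a real unit, and this unit is $1$ because the rank is odd.
The fixed vectors form a $\Z$-lattice $\Lambda^\chi$ of signature
$(4,1)$, whose hyperbolic space is the fixed set $\RH_\chi$ of $\chi$
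in $\CH$. We scale the metric so that these totally geodesic subspaces
have curvature $-1$. By proper discontinuity they form a locally finite
family.

Conjugation of coordinates $\kappa:T_F\to T_{\bar F}$ reverses
orientation and inverts $\sigma$, so $\kappa^*$ is an antilinear isometry
of $\E$-modules. We let $\chi_0$ act on $\framed_0$ by
\[
  \chi_0(F,\iota)=(\bar F,\ \chi_0\circ\iota\circ\kappa^*).
\]
This antiholomorphic involution extends to $\framed_s$ by naturality of
the Fox completion, giving an action of the group $\PG\cup\PG\chi_0$.
The map $\alpha\mapsto\overline{\kappa^*\alpha}$ preserves Hodge types
and the eigenvalues of $\sigma^*$, so $g$ commutes with $\chi_0$. Thus
for $\chi\in\PG\chi_0$ and $a\in G$ we have
\[
  p(\chi f)=\overline{p(f)},\qquad g(\chi f)=\chi g(f),\qquad
  \chi(af)=\bar a\,\chi(f),
\]
first on $\framed_0$ and then on $\framed_s$ by continuity.

The homomorphism $a\mapsto a/\det a$ identifies $G$ with $GL(4,\C)$. It
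commutes with conjugation and maps $GL(4,\R)$ bijectively to itself. So
we may view $\framed_s$ as the frame bundle of a rank four vector bundle
on $\CH$. An anti-involution $\chi$ acts as an antilinear involution on
each fiber over $\RH_\chi$. Its fixed set $\framed_s^\chi$ consists of
the real frames, and is therefore a principal $GL(4,\R)$-bundle over
$\RH_\chi$. Since $p(\framed_s^\chi)\subset\forms_s^\R$, we obtain a
continuous map
\[
  K=\coprod_\chi\RH_\chi\longrightarrow\Ms,\qquad
  (x,\chi)\longmapsto[x,\chi],
\]
where $[x,\chi]$ is the class of $p(f)$ for any $f\in\framed_s^\chi$
over $x$. The preimage of $\Mo$ is $K_0=\coprod_\chi(\RH_\chi-\calH)$.
The group $\PG$ acts on $K$ by
$\gamma(x,\chi)=(\gamma x,\gamma\chi\gamma^{-1})$.

\begin{lemma}\label{pairs}
\textup{(a)} $[x,\chi]=[x',\chi']$ if and only if some $\gamma\in\PG$
satisfies $\gamma x=x'$ and $\gamma\chi\gamma^{-1}\in N_{x'}\chi'$.

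\textup{(b)} The induced map $\PG\bs K_0\to\Mo$ is an isomorphism of
real analytic orbifolds.

\textup{(c)} The map $K\to\Ms$ is a surjective quotient map, and the
period map $\Ms\to\PG\bs\CH$ is proper.
\end{lemma}

\begin{proof}
(a) Choose $f\in\framed_s^\chi$ over $x$ and $f'\in\framed_s^{\chi'}$
over $x'$. If the classes agree, then $f'=\gamma af$ with
$\gamma\in\PG$ and $a\in GL(4,\R)$. So $\gamma x=x'$, and both
$\gamma\chi\gamma^{-1}$ and $\chi'$ fix $f'$. By \eqref{stab} they
differ by an element of $N_{x'}$. Conversely, given $\gamma$ as in (a),
\eqref{stab} shows that $\chi'$ fixes $\gamma f$, and we may take
$f'=\gamma f$.

(b) If $f\in\framed_0$ lies over a real form, then exactly one element
of $\PG\chi_0$ fixes $f$, because $\PG$ is simply transitive on the
fiber of $p$. For the same reason its square is trivial. Hence the real
analytic manifold $p^{-1}(\forms_0^\R)$ is the disjoint union of the
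$\framed_s^\chi\cap\framed_0$. The groups $\PG$ and $GL(4,\R)$ act on
it freely and properly, with quotients $\forms_0^\R$ and $K_0$. The
actions commute, and both orbifolds in (b) are the quotient by the
product.

(c) Consider the maps $\PG\bs K\to\Ms\to\PG\bs\CH$. The composite is
proper, since the $\RH_\chi$ are locally finite. So the first map is
proper, and hence closed. Its image contains the dense set $\Mo$, so it
is onto. Both assertions follow.
\end{proof}

\subsection{Charts}
Fix $(x,\chi)\in K$ and put $N=N_x$. Let $B$ be an open ball about $x$,
so small that $\gamma B\cap B=\emptyset$ whenever $\gamma\in\PG$ moves
$x$. In particular, every mirror meeting $B$ contains $x$. Model $\CH$
on the unit ball of $\C^4$ with $x$ at the origin. Then $N$ acts by
independent sixth roots of unity on the mutually orthogonal complex
lines $\ell$ normal to the mirrors through $x$, and trivially on their
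orthogonal complement $W$. So for $z\in B$ the stabilizer of $z$ in $N$
is $N_z$.

Let $R$ be the union of the sets $\RH_{\chi'}\cap B$, over all
anti-involutions $\chi'\in N\chi$. Define
\[
  q:R\longrightarrow\Ms,\qquad q(z)=[z,\chi']\quad
  \text{for } z\in\RH_{\chi'}\cap B .
\]
Two choices of $\chi'$ differ by an element of $N_z$. So by
Lemma~\ref{pairs}(a) the map $q$ is well defined. It is continuous, and
it is $N$-invariant because $\chi$ normalizes $N$.

The antiunitary involution $\chi$ permutes the lines $\ell$. Thus $\C^4$
is the orthogonal sum of $W$, of some lines on which $\chi(u)=\bar u$,
and of some planes $\ell\oplus\chi\ell$ on which
$\chi(u,v)=(\bar v,\bar u)$. For $n\in N$, the element $n\chi$ is an
involution just when $n$ is scalar on each of these planes. So $R$ is
the intersection of $B$ with the product of the following sets:
\begin{itemize}
\item in $W$, the real subspace fixed by $\chi$;
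\item in each $\chi$-invariant line, the twelve closed rays $u^6\in\R$,
which fall into two $N$-orbits according to the sign of $u^6$;
\item in each plane $\ell\oplus\chi\ell$, the six real planes
$v=\zeta\bar u$ with $\zeta^6=1$, which form one $N$-orbit.
\end{itemize}
Keep one ray or real plane from each of these orbits, and discard the
others. We call the resulting subset $\Sigma$ of $R$ a \emph{sheet}
centered at $x$. It is closed in $R$ and meets every $N$-orbit in $R$.
Choosing one of the two remaining rays in each invariant line singles
out an \emph{orthant} of $\Sigma$, which is a convex subset of some
$\RH_{\chi'}$ with $\chi'\in N\chi$.

Sheets can also be described without coordinates. Let
$Q\subset\RH_{\chi'}$ be any orthant of $\Sigma$. Each
$\chi'$-invariant mirror through $x$ cuts the real ball
$\RH_{\chi'}\cap B$ in half. We get $\Sigma$ by \emph{bending} this
ball: for each such mirror, the half not containing $Q$ is rotated about
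the mirror through an odd multiple of $\pi/6$. These rotations commute,
and every bending of this kind gives a sheet. Bending is a
homeomorphism and is unitary on each orthant. Therefore $\Sigma$, with
the path metric defined by the broken geodesics that it contains, is
isometric to a ball in $\RH$.

\begin{lemma}\label{compare}
For any two sheets $\Sigma,\Sigma'\subset R$ there is an isometry
$\tau:\Sigma\to\Sigma'$ that fixes $\Sigma\cap\Sigma'$ pointwise and
satisfies $q\circ\tau=q$.
\end{lemma}

\begin{proof}
Carry each ray or plane kept for $\Sigma$ to the one kept for $\Sigma'$
from the same orbit, by an element of $N$. Use the identity when the two
coincide. The product of these maps is a homeomorphism $\tau$ that
agrees on each orthant with an element of $N$, so it preserves lengths
and $q$. It fixes $\Sigma\cap\Sigma'$ because distinct rays, and
distinct planes, meet only at $0$.
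\end{proof}

\begin{lemma}\label{atlas}
The maps $q:\Sigma\to\Ms$, for all sheets at all points of $K$, form a
hyperbolic orbifold atlas. That is, their images cover $\Ms$, and:

\textup{(a)} each induces a homeomorphism from $L\bs\Sigma$ onto an open
set, for a finite group $L$ of isometries of $\Sigma$;

\textup{(b)} if $q:\Sigma\to\Ms$ and $q':\Sigma'\to\Ms$ are two of them
and $q(z)=q'(z')$, then there is an isometry $\tau$ from a neighborhood
of $z$ to one of $z'$ with $\tau(z)=z'$ and $q'\circ\tau=q$.
\end{lemma}

\begin{proof}
The images cover by Lemma~\ref{pairs}(c).

(a) Let $A$ be the finite group of $\gamma\in\PG$ with $\gamma x=x$ and
$\gamma N\chi\gamma^{-1}=N\chi$. It contains $N$, acts on $R$, and
permutes the sheets. By Lemma~\ref{pairs}(a) and the choice of $B$, its
orbits are the fibers of $q:R\to\Ms$. If $O\subset R$ is open, the
preimage of $q(O)$ in $K$ is the union of the $\PG$-translates of the
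open set $\{(z,\chi')\in K: z\in O,\ \chi'\in N\chi\}$. So $q(O)$ is
open by Lemma~\ref{pairs}(c). Thus $q$ identifies $A\bs R$ with an open
subset of $\Ms$.

The map $\Sigma\to A\bs R$ is closed and surjective, so it remains to
describe its fibers. Let $L$ be the group of all isometries $\tau$ of
$\Sigma$ with $q\circ\tau=q$. Suppose that $z$ and $\gamma z$ lie in
$\Sigma$, with $\gamma\in A$. Follow $\gamma:\Sigma\to\gamma\Sigma$ by
the isometry $\gamma\Sigma\to\Sigma$ of Lemma~\ref{compare}, which fixes
$\gamma z$. The result is an element of $L$ carrying $z$ to $\gamma z$.
So the fibers are the $L$-orbits. Finally, $L$ is finite because it is a
subgroup of $O(4)$ with finite orbits.

(b) Choose an orthant $Q\subset\RH_{\chi'}$ of $\Sigma$ containing $z$,
and obtain $\Sigma$ by a bending that leaves $Q$ fixed. Near $z$, only
the rotations about mirrors through $z$ are applied. So a neighborhood
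of $z$ in $\Sigma$ is a sheet for $(z,\chi')$. Its map to $\Ms$ is the
restriction of $q$, because $N_z\chi'\subset N\chi$. We may therefore
assume that $\Sigma$ and $\Sigma'$ are centered at $z$ and $z'$ and have
the same radius. By Lemma~\ref{pairs}(a), after moving one by an element
of $\PG$ they have the same center and the same coset $N\chi$. Now apply
Lemma~\ref{compare}.
\end{proof}

\subsection{The lattice}
The unstable forms are a proper subvariety of the irreducible
discriminant hypersurface. The real ones therefore have codimension at
least two in $\R^{20}$, so $\Ms$ is connected. The inclusion of a sheet
in $\CH$ does not increase distances, and hence neither does the map
$\Ms\to\PG\bs\CH$. As this map is proper, $\Ms$ is complete.

A connected, metrically complete hyperbolic orbifold is the quotient of
hyperbolic space by a discrete group of isometries
(\cite[Proposition~13.3.2]{Thurston}; see also \cite{MM}). We thus get a
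discrete group $\PGR\subset PO(4,1)$ and a map
\[
  \Pi:\RH\longrightarrow\Ms
\]
inducing an isomorphism $\PGR\bs\RH\cong\Ms$ of hyperbolic orbifolds.
In particular, every chart is locally an isometry followed by $\Pi$.

Put $\Delta=\Pi^{-1}(\Ms-\Mo)$. In a sheet the singular surfaces are
given by $u=0$ for each invariant line, and by $u=v=0$ for each plane
$\ell\oplus\chi\ell$. After unbending, these are subspaces of dimensions
three and two. So near any point of $\RH$ the set $\Delta$ agrees with a
finite union of such subspaces. Let $P$ be one of them, extended to a
complete subspace. The interior of $P\cap\Delta$ in $P$ is nonempty. It
is also closed in $P$: near a limit point, one of the finitely many
subspaces making up $\Delta$ contains an open subset of $P$, and hence
contains $P$. Thus $P\subset\Delta$, and $\Delta$ has the required form.

A sheet centered off $\calH$ is just a ball in $K_0$. So over $\Mo$ our
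atlas defines the orbifold $\PG\bs K_0$, and Lemma~\ref{pairs}(b) gives
isomorphisms of real analytic orbifolds
\[
  \Mo\;\cong\;\coprod_\chi\PG_\chi\bs(\RH_\chi-\calH)
     \;\cong\;\PGR\bs(\RH-\Delta).
\]
Here $\chi$ runs over representatives of the conjugacy classes of
anti-involutions, $\PG_\chi$ is the centralizer of $\chi$, and the second
isomorphism preserves the hyperbolic structure.

There are finitely many terms in this union, since the semialgebraic set
$\forms_0^\R$ has finitely many components. Each term has finite volume.
Indeed, $\E\Lambda^\chi$ contains $m\Lambda$ for some integer $m>0$, so
the isometries of $\Lambda^\chi$ congruent to $1$ modulo $m$ extend to
$\Lambda$, where they commute with $\chi$. And the isometry group of a
$\Z$-lattice of signature $(4,1)$ has finite covolume \cite{BHC}. Since
$\Delta$ has measure zero, $\PGR$ is a lattice.

This lattice is not cocompact. The form $X_0^3-X_1X_2X_3$ is semistable
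but not stable \cite[(3.1)]{ACT02}. The classes of smooth real forms
tending to it converge, in the geometric invariant theory quotient, to a
point outside the stable locus. So they have no limit point in $\Ms$.

\subsection{Nonarithmeticity}
We will use twice the following fact about isometries $\tau,\tau'$ of
$\RH$:
\begin{equation}\label{rigid}
  \text{if $\Pi\circ\tau=\Pi\circ\tau'$ on a nonempty open set, then
  $\tau'\in\PGR\tau$.}
\end{equation}
It holds because the open set is covered by the countably many subspaces
$\{\tau'=\gamma\tau\}$, $\gamma\in\PGR$, one of which must then be all
of $\RH$.

Identify a point $y$ of the unit ball in $\C^4$ with the line through
$(1,y)$, and identify $\RH$ with the real ball $\RH_{\chi_0}$. If $y$
lies on a mirror $s^\perp$ with $s_0\ne0$, the Cauchy--Schwarz inequality
gives
\[
  |y|^2\ \ge\ \frac{|s_0|^2}{1+|s_0|^2}\ \ge\ \frac12 .
\]
So the only mirrors meeting the ball $|y|^2<\frac12$ are the four
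coordinate hyperplanes. Let $\beta$ multiply each negative coordinate of
a real point $y$ by $i$. This bends a small real ball into a sheet for
$(0,\chi_0)$. After composing $\Pi$ with an isometry and conjugating
$\PGR$, we may assume that $\Pi=q\circ\beta$ near $0$.

\begin{lemma}\label{reflections}
The group $\PGR$ contains the reflections $\rho_j(v)=v-h(v,r_j)r_j$ in
the norm $2$ vectors
\[
  r_0=(1,1,1,1,0),\qquad r_1=(1,-\sqrt3,0,0,0).
\]
\end{lemma}

\begin{proof}
For $j=0,1$ let $D_j=\operatorname{diag}(1,i^j,1,1,1)$, and let $\chi_j$
be the anti-involution $D_j\chi_0D_j^{-1}=D_j^2\chi_0$. The map $\beta$
agrees with $D_j$ on the convex open set
\[
  \Omega_j=\{y\in\R^4:\ |y|^2<\tfrac12,\ \ (-1)^jy_1>0,\ \
  y_2,y_3,y_4>0\}.
\]
We claim that
\begin{equation}\label{continue}
  \Pi(y)=[D_jy,\chi_j]\qquad\text{for all }y\in\Omega_j .
\end{equation}
Since $D_j\Omega_j$ misses $\calH$, the right side is locally a chart, so
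it is locally of the form $\Pi\circ\tau$. By \eqref{rigid} the coset
$\PGR\tau$ is well defined and locally constant on $\Omega_j$. It is the
trivial coset at points near $0$, and the claim follows.

The vectors $D_0r_0=(1,1,1,1,0)$ and $D_1r_1=(1,-\sqrt{-3},0,0,0)$ lie in
$\Lambda$. So the reflection $D_j\rho_jD_j^{-1}$ in $D_jr_j$ belongs to
$\PG$. It commutes with $\chi_j$, because $\rho_j$ is real. By
Lemma~\ref{pairs}(a),
\[
  [D_j\rho_jy,\chi_j]=[D_jy,\chi_j]\qquad\text{for all }y\in\RH .
\]
Now $\rho_0$ fixes the point $(\frac13,\frac13,\frac13,\frac13)$ of
$\Omega_0$, and $\rho_1$ fixes the point
$(-\frac1{\sqrt3},\frac15,\frac15,\frac15)$ of $\Omega_1$. Near that
point \eqref{continue} gives $\Pi\circ\rho_j=\Pi$. Hence
$\rho_j\in\PGR$ by \eqref{rigid}.
\end{proof}

Let $\gamma=\rho_0\rho_1$. It is the identity on the orthogonal
complement of $r_0$ and $r_1$. On their span it has determinant $1$ and
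trace
\[
  h(r_0,r_1)^2-2=(1+\sqrt3)^2-2=2+2\sqrt3 .
\]
So its eigenvalues are $\lambda,\lambda^{-1},1,1,1$, where $\lambda>1$
and $\lambda+\lambda^{-1}=2+2\sqrt3$. For $n\ge1$, the number
$t_n=\lambda^n+\lambda^{-n}$ is a polynomial in $t_1$ with integer
coefficients. The Galois conjugate $2-2\sqrt3$ of $t_1$ equals
$2\cos\varphi$ for a real $\varphi$, so the conjugate of $t_n$ is
$2\cos n\varphi$. Since $t_n>2$, it differs from its conjugate and is
irrational. The adjoint representation of $O(4,1)$ is $\bigwedge^2\R^5$,
and therefore
\[
  \operatorname{tr}\operatorname{Ad}(\gamma^n)=4+3t_n\notin\Q
  \qquad\text{for all }n\ge1 .
\]

On the other hand, an arithmetic lattice in $PO(4,1)$ that is not
cocompact is commensurable, up to isogeny, with the integer points of a
$\Q$-form of that group \cite[Corollary~5.3.2]{Morris}. It thus has a
subgroup of finite index whose adjoint traces are rational. Every
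subgroup of finite index in $\PGR$ contains a positive power of $\gamma$,
so $\PGR$ is not arithmetic. This completes the proof of
Theorem~\ref{main}. \qed

\end{document}
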